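\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bc}{bc}

\begin{document}

\title{The bipartite graphs with the smallest multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narayanan, Sahasrabudhe and Tomon conjectured that, among the bipartite graphs with $n^2$ edges, $K_{n,n}$ has the fewest distinct sizes of induced subgraphs. They showed that a bipartite graph with $m$ edges has $\Omega(m/(\log m)^{12})$ such sizes. We prove their conjecture for all sufficiently large $n$, and show that the extremal graph is unique. For arbitrary $m$, we replace $(\log m)^{12}$ by $(\log m)^{\delta}(\log\log m)^{3/2}$, where $\delta\approx 0.086$; this is best possible whenever $m$ is a square.
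\end{abstract}

\maketitle

\section{Introduction}
The \emph{multiplication table} $\M(G)$ of a bipartite graph $G$ is the set of the numbers of edges of its induced subgraphs. The nonzero elements of $\M(K_{a,b})$ are the entries of the ordinary $a\times b$ multiplication table. Narayanan, Sahasrabudhe and Tomon~\cite{NST} introduced this notion and made the following conjecture.

\begin{conjecture}\label{c:main}
Every bipartite graph $G$ with $n^2$ edges satisfies $|\M(G)|\ge|\M(K_{n,n})|$.
\end{conjecture}

They proved that $|\M(G)|=\Omega(m/(\log m)^{12})$ for every bipartite graph $G$ with $m$ edges, and to our knowledge this bound has not been improved since. They also suggested that $K_{n,n+1}$ is extremal among the graphs with $n(n+1)$ edges. Our main result confirms both predictions for large $n$.

\begin{theorem}\label{t:main}
Let $n$ be sufficiently large and let $n'\in\{n,n+1\}$. If $G$ is a bipartite graph with $nn'$ edges, then
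\[|\M(G)|\ge|\M(K_{n,n'})|,\]
with equality only if $G$ consists of $K_{n,n'}$ and isolated vertices.
\end{theorem}

For a general number of edges we have the following, in which $\bc(G)$ is the largest number of edges in a complete bipartite subgraph of $G$ and $\delta=1-(1+\log\log2)/\log2$.

\begin{theorem}\label{t:stab}
If $G$ is a bipartite graph with $m\ge3$ edges, then
\[|\M(G)|=\Omega(m-\bc(G))\quad\text{and}\quad|\M(G)|=\Omega\left(\frac{m}{(\log m)^{\delta}(\log\log m)^{3/2}}\right).\]
\end{theorem}

Some comments are in order. The second bound in Theorem~\ref{t:stab} is attained, up to a constant factor, by $K_{a,b}$ whenever $\log a$ and $\log b$ are comparable. The first says that only nearly complete graphs can have $o(m)$ induced subgraph sizes. Theorem~\ref{t:stab} has a short proof, which can be read independently of the rest of the argument. Finally, we have not computed the threshold in Theorem~\ref{t:main}, and we do not settle Conjecture~\ref{c:main} for small $n$.

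The problem of estimating $|\M(K_{n,n})|$ goes back to Erd\H{o}s~\cite{E55}. After work of Erd\H{o}s~\cite{E60} and Tenenbaum~\cite{Ten}, Ford~\cite{Ford} showed that its order of magnitude is $n^2(\log n)^{-\delta}(\log\log n)^{-3/2}$. Green and Sawhney~\cite{GS} recently found an asymptotic formula in the analogous problem for permutations, and have announced one for $|\M(K_{n,n})|$. We use Ford's theorem throughout. We do not use the results of~\cite{GS}, but Section~\ref{s:conc} shares ideas with that paper.

On the graph theoretic side, most work on the sizes of induced subgraphs concerns Ramsey graphs; see in particular the proof of the Erd\H{o}s--McKay conjecture by Kwan, Sah, Sauermann and Sawhney~\cite{KSSS}. For bipartite Ramsey graphs, Baksys and Chen~\cite{BC} gave evidence for Conjecture~\ref{c:main}, and Long and Ploscaru~\cite{LP} showed that all sizes up to a constant multiple of the number of edges occur.

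The main obstacle to Theorem~\ref{t:main} is already present when $G$ is complete bipartite. If $ab=n^2$ and $\log a$ is comparable to $\log n$, then the $a\times b$ and $n\times n$ tables have the same order of magnitude, and we must decide which is larger without an asymptotic formula for either.

Section~\ref{s:prelim} contains notation and some consequences of Ford's theorem, and Section~\ref{s:over} outlines the argument. Theorem~\ref{t:stab} is proved in Section~\ref{s:stab}. In Section~\ref{s:conc} we prove a concavity lemma for random subset sums, which we use in Section~\ref{s:tables} to compare tables of equal area. We prove Theorem~\ref{t:main} in Section~\ref{s:proof} and close with open problems in Section~\ref{s:end}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
For real $x>0$, let $[x]$ be the set of positive integers not exceeding $x$. We write $A+B$ and $A\cdot B$ for sumsets and product sets, and $\Ss(\mathbf a)$ for the set of all finite subset sums, including $0$, of a sequence or set $\mathbf a$. For real $a,b\ge1$, put
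\[f(a,b)=\frac{|[a]\cdot[b]|}{ab},\qquad D(a)=f(a,a),\qquad\Phi(a)=(\log(a+20))^{\delta}(\log\log(a+20))^{3/2}.\]
Let $\theta\approx0.529$ be defined by $2^\theta=1/\log2$, so that $\delta=1+\theta-1/\log2\approx0.08607$.

We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\ll Y\ll X$. Implied constants are absolute unless indicated otherwise, and $c$ denotes a positive absolute constant that may change from line to line. The letter $p$ always denotes a prime. We use Mertens' estimates, and the prime number theorem with the classical error term $O(xe^{-c\sqrt{\log x}})$.

\subsection{Number theoretic estimates}
Let $H(x,y,z)$ be the number of positive integers up to $x$ with a divisor in $(y,z]$. The following is part of~\cite[Theorem~1]{Ford}.

\begin{theorem}[Ford]\label{t:ford}
If $x>10^5$, $100\le y\le\sqrt x$ and $z=y^{1+u}\in[2y,y^2]$, then $H(x,y,z)\asymp xu^{\delta}(\log(2/u))^{-3/2}$.
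\end{theorem}

In particular, if $\lambda\ge2$, $y$ is large in terms of $\lambda$, and $x\ge y^2$, then
\begin{equation}\label{e:ford}
H(x,y,\lambda y)\asymp x(\log\lambda)^{\delta}/\Phi(y),
\end{equation}
with constants independent of $\lambda$. The next consequence is well known.

\begin{lemma}\label{l:rect}
If $1\le a\le b$, then $f(a,b)\asymp1/\Phi(a)$.
\end{lemma}
\begin{proof}
We may assume that $a$ is large. The lower bound holds since $|[a]\cdot[b]|\ge H(ab/2,a/2,a)$. An element of $[a]\cdot[b]$ in $(ab/2^{i+1},ab/2^i]$ has a divisor in $(a/2^{i+1},a]$. If $2^i\le a^{1/4}$, Theorem~\ref{t:ford} shows that there are $O((i+1)2^{-i}ab/\Phi(a))$ such elements. The remaining $i$ contribute at most $a^{3/4}b$.
\end{proof}

Using Lemma~\ref{l:rect}, we fix an absolute constant $\eps\in(0,1)$ such that, for large $n$,
\begin{equation}\label{e:thin}
f(a,b)\ge2D(n)\quad\text{whenever }1\le a\le n^{\eps}\text{ and }b\ge a.
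\end{equation}

\begin{lemma}\label{l:runs}
There is a constant $c_0\in(0,1)$ such that if $a$ is large, $b\ge a$ and $A=[a]\cdot[b]$, then $|A\cup(A+1)|=|A\cup(A-1)|\ge(1+c_0)|A|$.
\end{lemma}
\begin{proof}
Both sets have size $|A|+r$, where $r$ is the number of maximal runs of consecutive integers in $A$. If $J\le ab/2^{k+1}$ has a divisor in $(a/2^k,a]$, then $2^kJ\le ab/2$ has a divisor in $(a/2,a]$, so $2^kJ\in A$. By~\eqref{e:ford} and Lemma~\ref{l:rect}, $A$ therefore contains $\Omega(k^{\delta}2^{-k}|A|)$ multiples of $2^k$ once $a$ is large in terms of $k$. Fix $k$ so that this number is at least $2^{1-k}|A|$. It is also at most $2^{-k}|A|+r$, so $r\ge2^{-k}|A|$.
\end{proof}

Our last estimate is a variant of Ford's bounds for isolated divisors~\cite{Ford}.

\begin{lemma}\label{l:iso}
Fix $\lambda\ge2$ and let $n$ be large. Call a pair $(d,d')$ of positive integers \emph{isolated} if $dd'\le n^{1/4}$ and $dd'$ has no divisor in $(d,\lambda d]$. Then
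\[\sum_{(d,d')\text{ isolated}}\frac1{dd'}\gg_\lambda\frac{(\log n)^2}{\Phi(n)}.\]
\end{lemma}
\begin{proof}
Let $y\in[n^{1/40},n^{1/20}]$ be a power of $2$, and let $\mathcal J_y$ be the set of integers $J\le n^{1/4}$ with a divisor in $(y/\lambda',y]$ but none in $(y,\lambda y]$. If the constant $\lambda'$ is large in terms of $\lambda$, then~\eqref{e:ford} gives
\[|\mathcal J_y\cap[x]|=H(x,y/\lambda',\lambda y)-H(x,y,\lambda y)\gg x/\Phi(n)\]
for $n^{1/8}\le x\le n^{1/4}$. Hence $\sum_{J\in\mathcal J_y}1/J\gg\log n/\Phi(n)$. If $d$ is the largest divisor of $J\in\mathcal J_y$ not exceeding $y$, then $(d,J/d)$ is isolated. There are $\Omega(\log n)$ choices of $y$, and each pair arises from $O_\lambda(1)$ of them.
\end{proof}

\section{Overview of our approach}\label{s:over}
Let $G$ have vertex classes $X$ and $Y$, with $|X|\ge|Y|$. For every $Y'\subset Y$, the subset sums of the degrees from $X$ into $Y'$ belong to $\M(G)$. If $Y'$ is random, then two vertices with different neighbourhoods have nearly coprime degrees with probability bounded away from zero. This produces $\Omega(m)$ subset sums unless one neighbourhood is very popular, which gives Theorem~\ref{t:stab}. With Lemma~\ref{l:runs}, it essentially reduces Theorem~\ref{t:main} to comparing $f(a,b)$ with $D(n)$ when $ab=n^2$.

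We compare both quantities with $D(a)$. Removing a prime factor from an entry of the $a\times b$ table leads to a differential inequality, from which we deduce that $f(a,b)$ exceeds $D(a)$ by an explicit term, up to a small error. It remains to show that $D(n)$ cannot be appreciably larger than $D(a)$.

For this, we model the logarithms of the large prime factors by a scale invariant Poisson process. The small primes generate a set $B\subset\mathbb R$, and $D$ becomes the probability that a subset sum of the process lands in a reflected translate of $B$. Passing from $a$ to $a^\kappa$ and rescaling has two effects: $B$ shrinks by a factor $\kappa$, and it absorbs some new points, each of which at most doubles its measure. The expected measure of $B$ does not increase. We show that if $B$ is sparse, then the probability in question is very nearly a concave function of the measure of $B$, so that Jensen's inequality applies.

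\section{Graphs that are far from complete}\label{s:stab}
Our first lemma combines~\cite[Lemma~2.1]{NST} with a device of Conlon, Fox and Pham~\cite{CFP}, who bound the growth of a set of subset sums by reducing it modulo the next term.

\begin{lemma}\label{l:sums}
Let $\mathbf a=(a_1,\dots,a_n)$ be a sequence of nonnegative integers, let $C\ge1$, and let $r_i$ be the number of $j<i$ with $\gcd(a_i,a_j)\le C$. Then
\[|\Ss(\mathbf a)|\ge\sum_{i:\,a_i>0}\min\{a_i/C,\,r_i+1\}.\]
\end{lemma}
\begin{proof}
Suppose that $a_i>0$, and let $S=\Ss(a_1,\dots,a_{i-1})$. Adding $a_i$ to the largest element of $S$ in any residue class modulo $a_i$ gives a new subset sum. It therefore suffices to show that $S$ meets at least $\min\{a_i/C,r_i+1\}$ classes. Introduce the $r_i$ terms $a_j$ with $\gcd(a_i,a_j)\le C$ one at a time. Either each of them enlarges the set of residues of the subset sums, or at some stage this set is invariant under adding $a_j$. In the latter case it has at least $a_i/\gcd(a_i,a_j)\ge a_i/C$ elements.
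\end{proof}

\begin{lemma}\label{l:gcd}
There is a constant $C\ge1$ with the following property. If $P$ and $P'$ are distinct nonempty subsets of a finite set $Y$, and $Y'$ is a uniformly random subset of $Y$, then $\gcd(|Y'\cap P|,|Y'\cap P'|)\le C$ with probability at least $0.45$.
\end{lemma}
\begin{proof}
Let $Z_1,Z_2,Z_3$ be the independent random variables $|Y'\cap P\cap P'|$, $-|Y'\cap(P\setminus P')|$ and $-|Y'\cap(P'\setminus P)|$, ordered so that their numbers of trials satisfy $n_1\ge n_2\ge n_3$. Then $n_2\ge1$, and the greatest common divisor in question is $g=\gcd(Z_1-Z_3,Z_2-Z_3)$.

Condition on $Z_3$. We have $\PP(Z_2=Z_3)\le1/2$ and $|Z_2-Z_3|\le2n_2$. As the binomial distribution is unimodal, $\PP(q\mid Z_i-Z_3)\le1/q+n_2^{-1/2}$ for $i=1,2$ and all $q\ge1$. Writing $\tau$ for the divisor function, we obtain
\begin{align*}
\PP(Z_2\ne Z_3,\ g>C)&\le\sum_{C<q\le2n_2}\PP(Z_2\ne Z_3,\ q\mid Z_2-Z_3)\Big(\frac1q+n_2^{-1/2}\Big)\\
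&\le\sum_{C<q\le2n_2}\frac1q\Big(\frac1q+n_2^{-1/2}\Big)+n_2^{-1/2}\max_{r\le2n_2}\tau(r)\ll C^{-1}+n_2^{-1/4}.
\end{align*}
This probability vanishes unless $2n_2>C$. It is therefore $O(C^{-1/4})$, and so at most $0.05$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Delete the isolated vertices, and let the vertex classes be $X$ and $Y$ with $|X|\ge|Y|$. Call two vertices of $X$ \emph{twins} if they have the same neighbourhood, and let $X_0$ be a largest class of twins. The edges meeting $X_0$ form a complete bipartite graph, so $\sum_{x\in X\setminus X_0}d(x)\ge m-\bc(G)$.

Order $X$ uniformly at random and, independently, choose a uniformly random $Y'\subset Y$. Let $a_x$ be the number of neighbours of $x$ in $Y'$, so that $\Ss((a_x)_{x\in X})\subset\M(G)$. Apply Lemma~\ref{l:sums} with the constant $C$ of Lemma~\ref{l:gcd}. For the first bound, it suffices to show that each $x\in X\setminus X_0$ contributes $\Omega(d(x))$ in expectation. This is clear if $d(x)\le100$, as $a_x>0$ with probability at least $1/2$.

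Suppose that $d(x)>100$. At least $|X|/2\ge d(x)/2$ vertices of $X$ are not twins of $x$. Hence, with probability at least $1/2$, the number $u$ of these that precede $x$ is at least $d(x)/4$; fix such an ordering. If $a_x\ge d(x)/4$, let $r$ count those of the $u$ vertices $x'$ for which $\gcd(a_x,a_{x'})\le C$; otherwise let $r=0$. Chebyshev's inequality gives $\PP(a_x<d(x)/4)\le0.04$, so $\EE r\ge0.4u$ by Lemma~\ref{l:gcd}. The contribution of $x$ is at least $(r/u)\,d(x)/(4C)$, and the first bound follows.

The second bound follows from the first if $\bc(G)\le m/2$, and from Lemma~\ref{l:rect} otherwise.
\end{proof}

\section{A concavity lemma}\label{s:conc}
In this section $T$ is a large parameter, $|B|$ is the Lebesgue measure of a Borel set $B$, and $X\lesssim Y$ means $X\le T^{O(1)}Y$. Put
\[\eta=T^{-100},\quad g=\lceil T^{1/20}\rceil,\quad R=\lceil T^{1/10}\rceil,\quad j=\lceil T^{1/4}\rceil,\quad h=\lceil T^{2/5}\rceil.\]
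Note that $g=o(R)$, $R^2=o(j)$ and $jR=o(h)$.

Let $\Pi$ be the Poisson process on $(1,\infty)$ with intensity $dt/t$. Given $L\in[e^{T/2},e^T]$, let $z$ be uniform on $I=[L,(1+\eta)L]$ and independent of $\Pi$. Let $\mathcal C$ be the event that the points of $\Pi$ in $(e^{-T/4}z,2z]$ have sum at most $2z$. For $B\subset[0,\infty)$, define
\[\psi_L(B)=\PP\big(\mathcal C\text{ and }z\in B+\Ss(\Pi)\big).\]
Our goal is the following.

\begin{proposition}\label{p:mono}
If $1\le\kappa\le T$, $e^{0.9T}\le L\le e^T/\kappa$ and $B\subset[0,T^2]$, then
\[\psi_{\kappa L}(B)\le\psi_L(B)+O(\eta L^{-\delta}).\]
\end{proposition}

Three of the ideas below come from earlier work. The role of the random walk $Y_i$ was discovered by Ford~\cite{Ford}. The change of measure, and the appearance of a Poisson law whose mean is proportional to the size of the sumset of the small points, are central to the work of Green and Sawhney~\cite{GS}. The moment calculation in Lemma~\ref{l:poi} is in the spirit of Erd\H{o}s and Hall~\cite{EH}.

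Let $N_i=|\Pi\cap(1,2^i]|$ be the number of points up to $2^i$, and let $Y_i=N_i-i$. Put $i_*=\lceil\log_2(2L)\rceil$ and $N=N_{i_*}$; only the points up to $2^{i_*}$ affect whether $z\in B+\Ss(\Pi)$. Let $\Pt$ be the law under which $\Pi$ has intensity $dt/(t\log2)$. Under $\Pt$, the walk $(Y_i)$ has independent steps of mean $0$ and variance $1$. For any $F\ge0$ determined by the points up to $2^i$, comparing the Poisson probabilities gives
\begin{equation}\label{e:tilt}
\EE[2^{\theta Y_i+\delta i}F]=\Et[F].
\end{equation}

\begin{lemma}\label{l:crude}
Let $B\subset[0,\infty)$.
\begin{enumerate}
\item[(a)] If $\mathcal A$ is an event determined by the points up to $2^{i_*}$, then
\[\PP(\mathcal A,\ z\in B+\Ss(\Pi))\lesssim|B|^{\theta}L^{-\delta}\,\Pt(\mathcal A).\]
\item[(b)] If $B\subset[0,T^3]$ and $0\le y\le T$, then
\[\PP\Big(\max_{i\le i_*}Y_i\ge y,\ z\in B+\Ss(\Pi)\Big)\lesssim2^{-\theta y}L^{-\delta}.\]
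\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=B+\Ss(\Pi\cap(1,2^{i_*}])$. Given $\Pi$, the probability that $z\in E$ is at most $\min\{1,|E|/|I|\}\le(|E|/|I|)^{\theta}$. We always have $|E|/|I|\lesssim2^{Y_{i_*}}|B|$. In the setting of (b), if $Y_i\ge y$, then we cover $E$ by $2^{N-N_i}$ translates of $[0,T^3+N_i2^i]$ to get
\[|E|/|I|\lesssim2^{Y_{i_*}}(T^3+i+Y_i)2^{-Y_i}\lesssim2^{Y_{i_*}-y}.\]
Both claims now follow from~\eqref{e:tilt}.
\end{proof}

Put $w_0=2^{-10jR}$, and call the intervals $[y,y+w_0)$ with $y\in w_0\mathbb Z$ \emph{cells}.

\begin{lemma}\label{l:poi}
Let $j/2\le k\le2j$, and let $t=(t_1,\dots,t_k)$ have independent coordinates, each with density $1/(xj\log2)$ on $(1,2^j]$. If $U\subset\mathbb R$ has measure $\mu w_0$ in every cell, then
\[\PP\big(\sigma\cdot t\in U\text{ for some nonzero }\sigma\in\{0,1\}^k\big)=1-\exp(-2^k\mu)+O(e^{-R/10}).\]
\end{lemma}
\begin{proof}
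Let $\lambda=2^k\mu$. If $\lambda>R/10$ we may shrink $U$, so assume that $\lambda\le R/10$. Let $Z$ count the nonzero $\sigma$ with $\sigma\cdot t\in U$. We estimate the $r$th factorial moment of $Z$ for $r\le R$.

Suppose that $\sigma_1,\dots,\sigma_r$ are linearly independent. By Cramer's rule there are vectors $v_1,\dots,v_r$, supported on a common set of $r$ coordinates and with entries at most $r!$ in absolute value, such that $\sigma_i\cdot v_l=\one_{i=l}$. Let $u_1,\dots,u_r$ be independent and uniform on $[0,\sqrt{w_0}]$. The density of each $t_i$ has total variation at most $1$, so replacing $t$ by $t+\sum_lu_lv_l$ changes any probability by $O(r^2r!\sqrt{w_0})$. Given $t$, the events $\sigma_i\cdot t+u_i\in U$ are independent, and each has probability $\mu+O(\sqrt{w_0})$. Hence
\begin{equation}\label{e:indep}
\PP(\sigma_1\cdot t,\dots,\sigma_r\cdot t\in U)=\mu^r+O(2^{-4jR}).
\end{equation}
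There are $2^{kr}(1-O(2^{r-k}))$ linearly independent $r$-tuples.

Next, consider $r$-tuples of distinct nonzero vectors of rank $s<r$, viewed as the rows of a matrix. The columns span one of at most $2^{r^2}$ subspaces of $\mathbb R^r$ of dimension $s$. Such a subspace is parametrised by $s$ of the coordinates, and any other coordinate is a linear form in these that is neither zero nor one of the variables. A form of this kind takes a value in $\{0,1\}$ on at most $3/4$ of $\{0,1\}^s$: either it has just one nonzero coefficient, which is not $1$, or it takes at least three values as two of the variables vary. So there are at most $2^{r^2}(3/4)^k2^{sk}$ tuples of rank $s$. By~\eqref{e:indep}, each occurs with probability at most $\mu^s+O(2^{-4jR})$.

There are at most $2^{2jR}$ tuples in all, and $R^2=o(j)$, so $\EE\binom Zr=\lambda^r/r!+O(e^{-cj})$. The Bonferroni inequalities give $\PP(Z=0)=e^{-\lambda}+O(\lambda^R/R!+Re^{-cj})=e^{-\lambda}+O(e^{-R})$.
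\end{proof}

We now come to the key lemma.

\begin{lemma}\label{l:concave}
For each $L\in[e^{T/2},e^T]$ there is a nondecreasing concave function $\Psi_L\colon[0,\infty)\to[0,1]$ such that every $B\subset[0,T^3]$ with $|B|\le2^{-h}$ satisfies
\[|\psi_L(B)-\Psi_L(|B|)|\lesssim e^{-R/25}\,2^{-\theta h}L^{-\delta}.\]
\end{lemma}
\begin{proof}
Put $k=N_j$. Let $\nu$ be the sum of the unit masses at the $2^{N-k}$ subset sums of $\Pi\cap(2^j,2^{i_*}]$. With $\phi_x=x^{-1}\one_{[0,x]}$ and $w=2^{3j}$, define
\[\rho=\nu*\phi_w,\qquad V=2^{k-N}\|\nu*\phi_{w_0}-\rho\|_2^2.\]
Let $\mathcal G$ be the event that
\[\max_{i\le i_*}Y_i\le h+R,\qquad j/2\le k\le2j,\qquad V\le2^{h/2}.\]
As $2j\le h$, this event is determined by $k$ and the points above $2^j$. We take
\[\Psi_L(x)=\EE\big[\one_{\mathcal G}\one_{\mathcal C}\big(1-\exp(-2^kx\rho(z))\big)\big],\]
which is nondecreasing and concave.

We first dispose of the complement of $\mathcal G$. By Plancherel's theorem,
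\[V=\int|\hat\phi_{w_0}(\xi)-\hat\phi_w(\xi)|^2\prod_{t\in\Pi\cap(2^j,2^{i_*}]}(1+\cos2\pi\xi t)\,d\xi.\]
The $\Pt$-expectation of the product is
\[\exp\Big(\frac1{\log2}\int_{2^j}^{2^{i_*}}\frac{\cos2\pi\xi t}{t}\,dt\Big)\ll\max\{1,|\xi|^{-1/\log2}\}\le1+\xi^{-2}.\]
Since $|\hat\phi_{w_0}-\hat\phi_w|\ll\min\{1,w|\xi|\}$ and $\|\phi_x\|_2^2=1/x$, we get $\Et V\ll1/w_0+w$. Thus $\Pt(V>2^{h/2})\le2^{-h/3}$. Also $\Pt(k\notin[j/2,2j])\le e^{-cj}$, as $k$ is Poisson with mean $j$ under $\Pt$. By Lemma~\ref{l:crude}, the complement of $\mathcal G$ contributes $\lesssim2^{-\theta(h+R)}L^{-\delta}$ to $\psi_L(B)$, which is acceptable.

Now condition on $k$ and the points above $2^j$, and suppose that $\mathcal G$ holds. The points up to $2^j$, in random order, form a vector $t$ as in Lemma~\ref{l:poi}, and $\mathcal C$ does not depend on $t$. Let
\[\Delta=\frac1{|I|}\int_I\Big|\PP_t\big(z\in B+\Ss(\Pi)\big)-\big(1-\exp(-2^k|B|\rho(z))\big)\Big|\,dz.\]
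It remains to bound $\EE[\one_{\mathcal G}\Delta]$. Put $M=2^{N-h}/|I|$. Each of the two terms being compared has average at most $M$, so $\Delta\le2M$. We claim that
\begin{equation}\label{e:claim}
\EE[\one_{\mathcal G}\Delta\mid N_j,\dots,N_{i_*}]\ll e^{-R/10}.
\end{equation}
This will finish the proof, because $\min\{e^{-R/10},M\}\le e^{-R/25}M^{\theta}$, and $\EE M^{\theta}\lesssim2^{-\theta h}L^{-\delta}$ by~\eqref{e:tilt}.

To prove~\eqref{e:claim}, note that $M\le2^{2R}$ on $\mathcal G$. Let $F=\one_B*\nu$ and $A=B+\operatorname{supp}\nu$. Then $z\in B+\Ss(\Pi)$ precisely when $\sigma\cdot t\in z-A$ for some $\sigma\in\{0,1\}^k$. The vector $\sigma=0$ contributes at most $|A|/|I|\le2^{-k}M$ on average over $z$.

For each $z$, add points to or remove points from $z-A$ in each cell, so as to obtain a set $U_z$ of measure $\min\{1,|B|\rho(z)\}w_0$ in every cell. The measure altered in the cell $[y,y+w_0)$ is at most
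\[w_0\big|(\one_A*\phi_{w_0})(z-y)-|B|\rho(z)\big|.\]
If $\sigma\ne0$, then the density of $\sigma\cdot t$ is supported on $[0,k2^j]$ and has total variation at most $1$. Its suprema over the cells therefore sum to at most $2/w_0$. Applying Lemma~\ref{l:poi} to $U_z$, and taking a union bound over $\sigma$ for the alterations, we obtain
\[\Delta\ll e^{-R/10}+2^{-k}M+\frac{2^k}{|I|}\max_{0\le y\le k2^j}\int_I\big|(\one_A*\phi_{w_0})(z-y)-|B|\rho(z)\big|\,dz.\]
We replace $\one_A*\phi_{w_0}$ first by $F*\phi_{w_0}$, then by $\one_B*\rho$, and finally remove the shifts. By the Cauchy--Schwarz inequality and the bound $\|\phi_w(\cdot-x)-\phi_w\|_1\le2|x|/w$, the integral is at most
\[\|F-\one_A\|_1+|I|^{1/2}|B|(2^{N-k}V)^{1/2}+|B|2^{N-k}\cdot\frac{2(k2^j+T^3)}{w}.\]
After multiplication by $2^k/|I|$, the last two terms are at most $2^{k-h/4}M^{1/2}$ and $2^{-j}M$. These, and $2^{-k}M$, are smaller than $e^{-R}$.

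For the first term, $\|F-\one_A\|_1\le\int F(F-1)$. This integral is the sum of $|(B+s)\cap(B+s')|$ over the ordered pairs of distinct subsets of $\Pi\cap(2^j,2^{i_*}]$, where $s$ and $s'$ are their sums. Given $N_j,\dots,N_{i_*}$, we may regard the points as independent, with those in the block $(2^{i-1},2^i]$ having density at most $2^{2-i}$. There are at most $2^{N+N_i-2k}$ pairs whose highest disagreement is in this block. For each of them $s-s'$ has density at most $2^{2-i}$, so its expected contribution is at most $|B|^22^{2-i}$. Hence, if the counts are consistent with $\mathcal G$,
\[\frac{2^k}{|I|}\,\EE\big[\|F-\one_A\|_1\mid N_j,\dots,N_{i_*}\big]\le4M\sum_{j<i\le i_*}2^{Y_i-h-k}\le4Mi_*2^{R-k}\le e^{-R}.\]
This proves~\eqref{e:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mono}]
Let $\iota$ be the least $i\le T/2$ with $Y_i=-h-g$, and let $\iota=\infty$ if there is none. The walk descends by at most $1$ at each step. So if $\iota=\infty$, then in its first $\lfloor T/2\rfloor$ steps the walk either exceeds $h$ or stays in $[-2h,h]$. By the central limit theorem, applied to consecutive stretches of $h^2$ steps, the latter event has $\Pt$-probability at most $e^{-cT/h^2}$. Lemma~\ref{l:crude} now shows that the event $\iota=\infty$ contributes $O(\eta L^{-\delta})$ to $\psi_{\kappa L}(B)$.

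Suppose that $\iota=i\le T/2$, and condition on the points up to $2^i$. Put $L'=2^{-i}L\ge e^{T/2}$ and
\[B_1=2^{-i}\big(B+\Ss(\Pi\cap(1,2^i])\big),\qquad B_2=(\kappa2^i)^{-1}\big(B+\Ss(\Pi\cap(1,\kappa2^i])\big).\]
The process $\Pi$ is scale invariant, and $e^{-T/4}L>2^i$. Hence the conditional probabilities of the events defining $\psi_L(B)$ and $\psi_{\kappa L}(B)$ are $\psi_{L'}(B_1)$ and $\EE\psi_{L'}(B_2)$ respectively.

Let $N'$ be the number of points in $(2^i,\kappa2^i]$. It is Poisson with mean $\log\kappa$, so $\EE2^{N'}=\kappa$. We have
\[|B_1|\le T^22^{-h-g},\qquad|B_2|\le2^{N'}|B_1|/\kappa.\]
In particular $\EE|B_2|\le|B_1|$, and Jensen's inequality gives
\[\EE\Psi_{L'}(|B_2|)\le\Psi_{L'}(|B_1|).\]
Lemma~\ref{l:concave} applies to $B_1$, and also to $B_2$ if $N'\le g/2$. When $N'>g/2$ we use Lemma~\ref{l:crude}(a) instead, together with $\EE[2^{\theta N'}\one_{N'>g/2}]\le\kappa2^{-(1-\theta)g/2}$. As $g=o(R)$, it follows that
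\[\EE\psi_{L'}(B_2)-\psi_{L'}(B_1)\lesssim2^{-g/5}2^{-\theta(h+g)}(L')^{-\delta}=2^{-g/5}L^{-\delta}\,2^{\theta Y_i+\delta i}.\]
Finally, $\sum_{i\le T/2}\EE[\one_{\iota=i}2^{\theta Y_i+\delta i}]=\Pt(\iota<\infty)\le1$ by~\eqref{e:tilt}, and the proposition follows.
\end{proof}

\section{Tables of equal area}\label{s:tables}
Throughout this section $n$ is large, $K=\log n$ and $T=\log K$.

\subsection{Removing a prime}
The next lemma is an arithmetic form of the following observation. In the Feller coupling of random permutations (see~\cite{ABT}), all the cycles of a permutation but one persist in every larger permutation. If a permutation of $2k$ points fixes a $k$-set, then this set or its complement avoids the exceptional cycle, and so persists too.

Let $d_a(J)$ be the largest divisor of $J$ not exceeding $a$, and put
\[\Gamma(a,b)=\frac1{ab}\sum_p\big|([a/p]\cdot[b])\setminus([a]\cdot[b/p])\big|\log p.\]

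\begin{lemma}\label{l:feller}
For real $2\le a\le b$, we have
\begin{align}
f(a,b)&\ge D(a)+\frac{\Gamma(a,b)}{\log ab}-O\Big(\frac1{\log a}\Big),\label{e:feller}\\
D(a)&=\frac1{2\log a}\sum_{J\le a^2}\frac{d_a(J)}{aJ}+O\Big(\frac1{\log a}\Big).\label{e:harm}
\end{align}
\end{lemma}
\begin{proof}
The nonnegative numbers $\log ab-\sum_{p\mid u}\log p$, for $u\in[ab]$, have sum $O(ab)$. Also, $pJ\in[a]\cdot[b]$ if and only if $J$ lies in $[a]\cdot[b/p]$ or in $[a/p]\cdot[b]$. Summing over $u\in[a]\cdot[b]$ therefore gives
\[f(a,b)\log ab=\frac1{ab}\sum_p|[a]\cdot[b/p]|\log p+\Gamma(a,b)+O(1).\]
Let $n_v\le a$ be the number of $J$ with $J/d_a(J)=v$, so that $|[a]\cdot[x]|=\sum_{v\le x}n_v$. Since $\sum_{p\le x}\log p=x+O(x/\log^2(2x))$, we obtain
\begin{equation}\label{e:ident}
f(a,b)\log ab=\sum_{v\le b}\frac{n_v}{av}+\Gamma(a,b)+O(1).
\end{equation}
Take $b=a$. Then $\Gamma(a,a)=0$, and the sum over $v$ equals the sum of $d_a(J)/(aJ)$ over $J\in[a]\cdot[a]$. Every other $J\le a^2$ has $d_a(J)/(aJ)<a^{-2}$, which proves~\eqref{e:harm}.

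Write $\alpha=\log a$, $\beta=\log b$ and $F(\beta)=\int_0^\beta f(a,e^x)\,dx$. By partial summation, the sum in~\eqref{e:ident} is $F(\beta)+O(1)$. So, for an absolute constant $C$ and all $\beta\ge\alpha$,
\[f(a,e^\beta)\ge\frac{F(\beta)-C}{\alpha+\beta}+\frac{\Gamma(a,e^\beta)}{\alpha+\beta}.\]
As $F'(\beta)=f(a,e^\beta)$ almost everywhere and $\Gamma\ge0$, the first fraction is nondecreasing in $\beta$. At $\beta=\alpha$ it equals $D(a)+O(1/\alpha)$, by~\eqref{e:ident}. This proves~\eqref{e:feller}.
\end{proof}

\subsection{Square tables}
We now show that $D$ is very nearly decreasing.

\begin{proposition}\label{p:square}
For real $a$ with $n^{\eps/2}\le a\le n$, we have
\[D(n)\le D(a)+O\left(T^5K^{-\delta}\min\Big\{\frac{\log(n/a)}K,\,T^{-100}\Big\}+\frac1K\right).\]
\end{proposition}
\begin{proof}
\textbf{Step 1: passing to a Poisson process.}
Let $\eps K/4\le z\le2K$. Let the $Z_p$ be independent with $\PP(Z_p=i)=(1-1/p)p^{-i}$ for $i\ge0$, and put $J_z=\prod_{p\le e^{2z}}p^{Z_p}$. Let $\ell$ be an independent exponential variable of mean $1$. The probability that a given integer $J$ has a divisor in $[xe^{-\ell},x]$ is $d_x(J)/x$. So, with $\gamma$ denoting Euler's constant, \eqref{e:harm} and Mertens' theorem give
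\[D(e^z)=e^{\gamma}\,\PP\big(J_z\le e^{2z}\text{ and }J_z\text{ has a divisor in }[e^{z-\ell},e^z]\big)+O(1/K).\]

Put $W=T^3$, $J_*=\prod_{p\le e^W}p^{Z_p}$ and $B_0=\{\log d:d\mid J_*\}+[0,\ell]$. Since $\EE J_*^{1/W}\ll1$, we have $\log J_*+\ell\le T^5$ with probability $1-O(K^{-10})$. Let $\Pi$ now be a Poisson process on $(W,\infty)$ with intensity $dt/t$, independent of $J_*$ and $\ell$, and define
\[X(z)=\log J_*+\sum_{t\in\Pi,\ t\le2z}t,\qquad Q(z)=\PP\big(X(z)\le2z\text{ and }z\in B_0+\Ss(\Pi)\big).\]
We claim that
\begin{gather}
D(e^z)=e^{\gamma}Q(z)+O(1/K),\label{e:model}\\
\PP(z\in B_0+\Ss(\Pi))\ll K^{-\delta},\label{e:hit}\\
\PP(2z<X(z)\le2z+K^{7/8})\ll K^{-1/8}.\label{e:cap}
\end{gather}

To see this, we use a coupling in the manner of Arratia~\cite{Arr}. Divide $(W,\infty)$ into consecutive intervals $I_p$, indexed by the primes $p>e^W$, with $\int_{I_p}dt/t=1/p$. By the prime number theorem, every $t\in I_p$ equals $(1+O(e^{-c\sqrt W}))\log p$. We may couple $Z_p$ with $|\Pi\cap I_p|$ so that they are equal and at most $1$, except with probability $O(p^{-2})$. Hence, with probability $1-O(K^{-10})$, the points of $\Pi\cap(W,2z]$ can be matched with the logarithms of the prime factors of $J_z/J_*$, with total discrepancy at most $K^{-10}$.

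Now $\PP(d\mid J_z)\le1/d$ and $\PP(J_z=u)\ll1/(uK)$. So only with probability $O(K^{-10})$ is $\log J_z$ within $K^{-10}$ of $2z$, or the logarithm of a divisor of $J_z$ within $K^{-10}$ of $z$ or $z-\ell$. This gives~\eqref{e:model}, and the bound on $\PP(J_z=u)$ also gives~\eqref{e:cap}. For $e^{z/2}\le y\le e^z$, the probability that $J_z$ has a divisor in $(y,2y]$ is the density of the integers with such a divisor, which is $O(K^{-\delta})$ by~\eqref{e:ford}. Covering $[e^{z-\ell},e^z]$ by $O(1+\ell)$ such intervals gives~\eqref{e:hit}.

\textbf{Step 2: nearby scales.}
We show that if $\eps K/2\le z\le z'=(1+\xi)z\le2K$ and $\xi\le T^{-6}$, then
\begin{equation}\label{e:lip}
Q(z')\le Q(z)+O(\xi T^5K^{-\delta}+K^{-10}).
\end{equation}
Let $y=2\xi T^5$ and $\kappa=z'/(z-y)$, so that $1\le\kappa\le1+2\xi$. The process $\Pi'=\{t/\kappa:t\in\Pi,\ t>\kappa W\}$ has the same law as $\Pi$. By the Mecke formula for Poisson processes and~\eqref{e:hit}, the probability that $\Pi$ meets $(W,\kappa W]$ and $z'\in B_0+\Ss(\Pi)$ is at most
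\[\int_W^{\kappa W}\Big(\PP(z'\in B_0+\Ss(\Pi))+\PP(z'-t\in B_0+\Ss(\Pi))\Big)\frac{dt}t\ll\xi K^{-\delta}.\]
The probability that $\Pi'$ meets $(2z-2y,2z]$ or that $\log J_*>T^5$ is $O(y/K+K^{-10})$.

Suppose that none of these events occurs, and that the event defining $Q(z')$ does. Then $z'-\ell\le\log d+\kappa S\le z'$ for some $d\mid J_*$ and $S\in\Ss(\Pi')$. As $(1-1/\kappa)\log J_*\le y$, dividing by $\kappa$ gives
\[z-y-\ell\le\log d+S\le z.\]
In the same way, $\log J_*+\sum_{t\in\Pi',\,t\le2z}t\le2z'/\kappa+y\le2z$. Thus the event defining $Q(z)$ holds with $(\ell+y,\Pi')$ in place of $(\ell,\Pi)$. The density of $\ell+y$ is at most $e^y$ times that of $\ell$, so this has probability at most $e^yQ(z)=Q(z)+O(yK^{-\delta})$. This proves~\eqref{e:lip}.

\textbf{Step 3: distant scales.}
Let $\eta=T^{-100}$. If $\log(n/a)\le\eta K$, the proposition follows from~\eqref{e:model} and~\eqref{e:lip}. Otherwise, put $L=(\log a)/W$ and $\kappa=K/((1+\eta)\log a)$, so that $1\le\kappa\le2/\eps$.

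The sum of $\log J_*$ and the points of $\Pi$ up to $e^{-T/4}z$ has mean $O(K^{3/4})$, so it exceeds $K^{7/8}$ with probability $O(K^{-1/8})$. By~\eqref{e:cap}, omitting these terms from $X(z)$ changes $Q(z)$ by $O(K^{-1/8})$. Rescaling by $W$, we see that the average of $Q$ over $[\log a,(1+\eta)\log a]$ is $\EE\psi_L(B_0/W)+O(K^{-1/8})$. Likewise, its average over $[K/(1+\eta),K]$ is $\EE\psi_{\kappa L}(B_0/W)+O(K^{-1/8})$.

By Proposition~\ref{p:mono}, the second average exceeds the first by at most $O(\eta TK^{-\delta})$. By~\eqref{e:lip}, up to errors $O(\eta T^5K^{-\delta})$, the first average is at most $Q(\log a)$ and the second is at least $Q(K)$. The proposition now follows from~\eqref{e:model}.
\end{proof}

\subsection{Rectangular tables}
We can now prove Theorem~\ref{t:main} for complete bipartite graphs.

\begin{theorem}\label{t:tables}
Let $n$ be large and $n'\in\{n,n+1\}$. If $a<n$ and $b$ are positive integers with $ab=nn'$, then $|[a]\cdot[b]|>|[n]\cdot[n']|$.
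\end{theorem}
\begin{proof}
As $f(n,n')\le D(n)+1/n$, we may assume by~\eqref{e:thin} that $a\ge n^{\eps}$. Let $s=\log(b/a)$. Then $s/3\le\log(n/a)\le s/2$, so $b-n'\ge ns/3$ and $n-a\le ns/2$.

We have two ways to compare the tables. First, a product in $[n]\cdot[n']$ with a factor at most $a$ lies in $[a]\cdot[b]$, so
\begin{equation}\label{e:loss}
|([n]\cdot[n'])\setminus([a]\cdot[b])|\le(n-a)(n'-a)\le s^2n^2.
\end{equation}
Second, \eqref{e:feller} and Proposition~\ref{p:square} give
\begin{equation}\label{e:master}
f(a,b)-f(n,n')\ge\frac{\Gamma(a,b)}{3K}-O\Big(T^5K^{-\delta}\min\Big\{\frac sK,T^{-100}\Big\}+\frac1K\Big).
\end{equation}
Let $s_1$ be a large absolute constant, to be determined in Case~1.

\textbf{Case 1: $s\ge s_1$.}
Let $c_1<\eps/3$ be a small constant, and consider the primes $p\in(ae^{-c_1s},a]$. Since $s\le3K$, we have $\min\{a,b/p\}\ge e^{\eps s/3}$, while $1\le a/p\le e^{c_1s}$. If $c_1$ is small enough and $s_1$ is large enough, Lemma~\ref{l:rect} shows that $f(a/p,b)-f(a,b/p)\gg1/\Phi(e^s)$. Summing over these primes,
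\[\Gamma(a,b)\ge\sum_p\frac{\log p}p\big(f(a/p,b)-f(a,b/p)\big)\gg s^{1-\delta}(\log s)^{-3/2}.\]
If $s_1$ is large, then $\Gamma(a,b)/(6K)$ exceeds the term $O(1/K)$ in~\eqref{e:master}. It also exceeds the other error term. Indeed, if $s\le KT^{-80}$, then $\Gamma(a,b)\gg sK^{-\delta}T^{80\delta-3/2}$, and $80\delta-3/2>5.3$. If $s>KT^{-80}$, then $\Gamma(a,b)/K\gg T^{-82}K^{-\delta}$. Hence $f(a,b)>f(n,n')$.

\textbf{Case 2: $K^{-2}\le s<s_1$.}
Let $\lambda=2e^{s_1}$. Consider the quadruples $(d,d',p,q)$ in which $(d,d')$ is isolated in the sense of Lemma~\ref{l:iso}, and $p$ and $q$ are primes with $dp\in(a/2,a]$ and $d'q\in(n',b]$. By the prime number theorem and Lemma~\ref{l:iso}, their number is
\[\gg\sum_{(d,d')}\frac n{dK}\cdot\frac{sn}{d'K}\gg\frac{sn^2}{\Phi(n)}.\]

For such a quadruple, $J=dd'q$ lies in $[a/p]\cdot[b]$. We claim that $J\notin[n']\cdot[b/p]$. If $J=uv$ with $u\le n'$ and $v\le b/p$, then $d<v<2bd/a\le\lambda d<q$. So $v$ is a divisor of $dd'$ in $(d,\lambda d]$, a contradiction. It follows that $J\notin[a]\cdot[b/p]$, and that $pJ$ lies in $[a]\cdot[b]$ but not in $[n']\cdot[n']$.

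The product $pJ$ determines $\{p,q\}$ and $dd'$. Given $p$ as well, it determines $d$, since two isolated pairs with the same product cannot have distinct first entries within a factor $2$. Thus each $pJ$ arises from at most two quadruples, and each pair $(p,J)$ from at most one. As $\log p\gg K$, we conclude that
\[|([a]\cdot[b])\setminus([n]\cdot[n'])|\gg\frac{sn^2}{\Phi(n)}\qquad\text{and}\qquad\Gamma(a,b)\gg\frac{sK}{\Phi(n)}.\]
If $s\le K^{-1/2}$, the first bound exceeds~\eqref{e:loss}. If $s>K^{-1/2}$, the second makes the right-hand side of~\eqref{e:master} positive.

\textbf{Case 3: $s<K^{-2}$.}
If $p\in(n'/2,a]$ is prime and $v\in(n',b]$ is an integer, then $pv$ lies in $[a]\cdot[b]$ but not in $[n']\cdot[n']$. Each product arises from at most two pairs $(p,v)$. This gives $\Omega(sn^2/K)$ such products, which exceeds~\eqref{e:loss}.
\end{proof}

\section{Proof of the main result}\label{s:proof}
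\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be a bipartite graph with $m=nn'$ edges and no isolated vertices, and suppose that
\begin{equation}\label{e:assume}
|\M(G)|\le|\M(K_{n,n'})|=(1+o(1))mD(n)=o(m).
\end{equation}
We must show that $G=K_{n,n'}$. Let $K_{a,b}$, with $a\le b$, be a complete bipartite subgraph with as many edges as possible. Then $a\le n$, and $ab=(1-o(1))m$ by Theorem~\ref{t:stab}. Moreover $a>n^{\eps}$, by~\eqref{e:thin} and~\eqref{e:assume}. If $G=K_{a,b}$, then we are done by Theorem~\ref{t:tables}, so suppose otherwise.

Let $\xi=c_0/10$, with $c_0$ as in Lemma~\ref{l:runs}, and let $A=[(1-\xi)a]\cdot[(1-\xi)b]\subset\M(G)$. By~\eqref{e:feller} and Proposition~\ref{p:square},
\[|A|\ge(1-o(1))(1-\xi)^2mD(n).\]
Since $(1+c_0)(1-\xi)^2>1$, Lemma~\ref{l:runs} and~\eqref{e:assume} show that $\M(G)$ contains neither $A+1$ nor $A-1$.

If no vertex outside $K_{a,b}$ has a neighbour in it, then there is an edge with no neighbours in $K_{a,b}$, and so $A+1\subset\M(G)$. Hence we may name the classes of $K_{a,b}$ as $P$ and $Q$ so that some outside vertex $v$ has $k\ge1$ neighbours in $Q$. By maximality, $k<|Q|$. Taking $v$, any $x$ vertices of $P$, and $y$ vertices of $Q$ of which exactly $r$ are neighbours of $v$, we induce $xy+r$ edges.

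If $k\le\xi|Q|$, we may take $r=1$ for every $1\le y\le(1-\xi)|Q|$, so $A+1\subset\M(G)$. If $k\ge(1-\xi)|Q|$, we may take $r=y-1$ for every such $y$, so $A-1\subset\M(G)$. In the remaining case, take $y=\lceil\xi|Q|\rceil$. Then every $r$ with $0\le r\le y$ is possible, so $\M(G)$ contains every integer from $0$ to $\xi ab$, contrary to~\eqref{e:assume}. Each case is impossible, and the proof is complete.
\end{proof}

\section{Conclusion}\label{s:end}
Our argument uses the fact that the $n\times n$ table has density tending to zero. This happens extremely slowly, so the threshold implicit in Theorem~\ref{t:main} is far beyond the reach of computation, and a different idea seems necessary for the following.

\begin{problem}
Does Conjecture~\ref{c:main} hold for every $n$?
\end{problem}

Let $\M(m)$ be the minimum of $|\M(G)|$ over the bipartite graphs with $m$ edges. Theorem~\ref{t:stab} and Lemma~\ref{l:rect} determine its order of magnitude whenever $m$ has a divisor between $m^{c}$ and $m^{1/2}$, for any fixed $c>0$. For other $m$, such as primes, the following question from~\cite{NST} remains open.

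\begin{problem}
Is it true that $\M(m)/m\to0$ as $m\to\infty$?
\end{problem}

By Theorem~\ref{t:stab}, any graphs witnessing a positive answer must have all but $o(m)$ of their edges in a single complete bipartite subgraph. We therefore expect the answer to depend on the factorisations of the integers close to $m$.

\begin{thebibliography}{99}
\bibitem{Arr} R. Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, Contemporary Combinatorics, Bolyai Soc. Math. Stud. 10, 2002, 29--91.
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.
\bibitem{BC} M. Baksys and X. Chen, \emph{On number of different sized induced subgraphs of Bipartite-Ramsey graphs}, arXiv:2109.08485.
\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.
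\bibitem{E55} P. Erd\H{o}s, \emph{Some remarks on number theory}, Riveon Lematematika 9 (1955), 45--48.
\bibitem{E60} P. Erd\H{o}s, \emph{An asymptotic inequality in the theory of numbers}, Vestnik Leningrad. Univ. 15 (1960), 41--49.
\bibitem{EH} P. Erd\H{o}s and R. R. Hall, \emph{Some new results in probabilistic group theory}, Comment. Math. Helv. 53 (1978), 448--457.
\bibitem{Ford} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008), 367--433.
\bibitem{GS} B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.
\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, \emph{Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture}, Forum Math. Pi 11 (2023), e21.
\bibitem{LP} E. Long and L. Ploscaru, \emph{A bipartite version of the Erd\H{o}s--McKay conjecture}, Combin. Probab. Comput. 32 (2023); arXiv:2207.12874.
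\bibitem{NST} B. Narayanan, J. Sahasrabudhe and I. Tomon, \emph{The multiplication table problem for bipartite graphs}, Combinatorica 37 (2017), 991--1010; arXiv:1410.4532.
\bibitem{Ten} G. Tenenbaum, \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e}, Compositio Math. 51 (1984), 243--263.
\end{thebibliography}

\end{document}
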